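\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hF}{\widehat F}
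\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\title[Quasi-simplicial spheres and Lefschetz inequalities]{Quasi-simplicial spheres and Lefschetz inequalities\\ for nonprojective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove new cases of Stanley's conjecture that the toric $h$-vector of a polyhedral sphere is unimodal. For every $(d-1)$-sphere whose ridges are simplices, the toric $g$-vector is an M-sequence through degree $(d+1)/4$. The entire $g$-vector is an M-sequence when the nonsimplex facets meet transversally and at most $(d+3)/4$ of them pass through each vertex. This yields Lefschetz inequalities for complete toric varieties that are neither projective nor simplicial. The general conjecture is not settled here.
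\end{abstract}

\maketitle

\refstepcounter{section}

\noindent
Face numbers of spheres are governed by Lefschetz theorems. Stanley \cite{St80} found this connection for simplicial polytopes, using projective toric varieties. Work of Adiprasito \cite{Ad} and Papadakis--Petrotou \cite{PP}, with further developments in \cite{APP,KX}, removed the need for convexity. Recall that an \defi{M-sequence} is the Hilbert function of a standard graded algebra, so its entries are nonnegative.

\begin{theorem}[The $g$-Theorem for Spheres]\label{thm:g}
If $T$ is a \textbf{simplicial} homology $(d-1)$-sphere over $\FF_2$, then the numbers $g_k(T)=h_k(T)-h_{k-1}(T)$, for $0\le k\le d/2$, form an M-sequence.
\end{theorem}

For spheres with more general cells, the $h$-vector is replaced by the toric $h$-vector of \cite{St87}. Some hypothesis on the way cells meet is then unavoidable.

\begin{example}\label{ex:double}
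Let $d\ge4$, and let $P$ be a stacked $(d-1)$-polytope with $d+r$ vertices, where $r\ge1$. Gluing two copies of $P$ along their boundaries gives a regular CW sphere with toric $h$-polynomial $1+rt+rt^{d-1}+t^d$. Thus $g_2=-r<0$.
\end{example}

The two facets in Example~\ref{ex:double} do not meet in a face. Stanley conjectured in 1987 that the toric $h$-vector is unimodal whenever the face poset is a lattice \cite[\S4]{St87}. Karu \cite{Ka} proved this for convex polytopes. Beyond polytopes there is a basic obstacle: the proofs of Theorem~\ref{thm:g} put the vertices in general position, whereas a nonsimplex cell asks for linear relations among its vertices. We address this obstacle for spheres in which only the facets may fail to be simplices.

\begin{defn}\label{def:qs}
A \defi{polyhedral $(d-1)$-sphere} is a poset $\Sigma=L\setminus\{\hat1\}$, where $L$ is a finite lattice of rank $d+1$ that is Gorenstein* over $\FF_2$.\footnote{This means that the order complex of $L\setminus\{\hat0,\hat1\}$ is a homology sphere: every link, including the link of the empty face, has the $\FF_2$-homology of a sphere of its own dimension. Examples include complete fans, and regular CW spheres in which any two closed cells meet in a closed cell or not at all.} Its elements of rank $1$ are \defi{vertices} and those of rank $d$ are \defi{facets}. An element is a \defi{simplex} if the interval below it is Boolean. The sphere is \defi{quasi-simplicial} if every element of rank less than $d$ is a simplex.
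\end{defn}

Our first result places no condition on the number, the shapes, or the arrangement of the facets.

\begin{mainthm}\label{thm:A}
If $\Sigma$ is a quasi-simplicial $(d-1)$-sphere and $4k\le d+1$, then the toric $g$-numbers $g_0(\Sigma),\dots,g_k(\Sigma)$ form an M-sequence.
\end{mainthm}

\begin{example}
Let $T$ be a simplicial sphere, not necessarily polytopal. Choose pairwise nonadjacent vertices whose links are induced subcomplexes, any two of which meet in a possibly empty face. Merging the star of each chosen vertex into a single cell gives a quasi-simplicial sphere. For $4k\le d+1$, Theorem~\ref{thm:A} and Lemma~\ref{lem:h} give
\[
g_k(T)\ \ge\ \sum_{v\text{ chosen}} g_{k-1}(\lk v).
\]
The two apices of a suspension can violate this inequality, as Example~\ref{ex:double} shows.
\end{example}

The range of degrees grows when few nonsimplex facets pass through each vertex.

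\begin{mainthm}\label{thm:B}
Let $\Sigma$ be a quasi-simplicial $(d-1)$-sphere in which each vertex lies in at most $m$ nonsimplex facets. If $2k\le d-m$, then $g_0(\Sigma),\dots,g_k(\Sigma)$ form an M-sequence.
\end{mainthm}

To reach the middle degree, we give up general position and use a Lefschetz element that is linear on every facet. Say that the nonsimplex facets are \defi{transversal} if each nonempty simplex $\sigma$ lies in at most $d+1-|\sigma|$ of them. This is automatic when $m\le3$.

\begin{mainthm}\label{thm:C}
Let $\Sigma$ be a quasi-simplicial $(d-1)$-sphere whose nonsimplex facets are transversal. If each vertex lies in at most $(d+3)/4$ of them, then the toric $g$-vector of $\Sigma$ is an M-sequence. In particular, the toric $h$-vector of $\Sigma$ is unimodal.
\end{mainthm}

The toric $h$-numbers of a complete rational fan are the even intersection Betti numbers of its toric variety; see \cite{St87,BBFK}. The fan is quasi-simplicial exactly when the variety is $\QQ$-factorial away from finitely many points. The three theorems therefore translate as follows.

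\begin{cor}
Let $X$ be a complete complex toric variety of dimension $d$, not necessarily projective, whose non-$\QQ$-factorial locus $Z$ is finite. Suppose that each invariant prime divisor contains at most $m$ points of $Z$. Then
\[
\dim IH^{2k-2}(X;\QQ)\le\dim IH^{2k}(X;\QQ)
\]
in each of the following cases:
\begin{enumerate}
\item $4k\le d+1$;
\item $2k\le d-m$;
\item $2k\le d$, $4m\le d+3$, and every orbit closure $Y\subsetneq X$ contains at most $\dim Y+1$ points of $Z$.
\end{enumerate}
\end{cor}

All three proofs use the characteristic two method of Papadakis and Petrotou \cite{PP}, through a differential identity that they conjectured and Karu and Xiao proved \cite{KX}. The closest earlier results known to us are those of Hibi and Miyashita \cite{HM} on balls with induced boundary, which correspond to a single nonsimplex facet, and of Larson and Stapledon \cite{LS}, who apply the method to nongeneric parameters. For quasi-simplicial fans that are projective, see Timorin \cite{Ti}.

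The main new point in Theorem~\ref{thm:A} is a locality property. After a low-degree class is squared, the error term at each facet depends, up to squares, only on the coordinates of that facet. The lattice condition then separates these error terms from one another. In Theorem~\ref{thm:C}, the monomials that the identity can still detect contain a polymatroidal ideal, and a regularity bound shows that they suffice.

\begin{remark}
These results fall short of Stanley's conjecture in two ways. They do not treat spheres with nonsimplex ridges. For a general quasi-simplicial sphere, they leave open the degrees $(d+1)/4<k\le d/2$.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:rings} reduces the main theorems to a Lefschetz property and records the differential identity. Theorem~\ref{thm:A} is proved in Section~\ref{sec:low}, and Theorem~\ref{thm:B} in Section~\ref{sec:sep}. Finally, Section~\ref{sec:linear} constructs a facetwise linear Lefschetz element and proves Theorem~\ref{thm:C}.

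\section{Face rings, configurations, and derivatives}\label{sec:rings}

In this section, we realize the lower half of the toric $h$-vector as the Hilbert function of an algebra. Fix a quasi-simplicial $(d-1)$-sphere $\Sigma$, and let $\cF$ be its set of nonsimplex facets. By Theorem~\ref{thm:g}, we may assume that $\cF\neq\varnothing$, and hence that $d\ge3$.

Each simplex of $\Sigma$ is the join of its vertices, so the simplices form a simplicial complex $M$. We identify $F\in\cF$ with its vertex set. Its proper faces form a simplicial homology $(d-2)$-sphere $\partial F\subseteq M$. Introduce a new vertex $v_F$ for each $F\in\cF$, and set
\[
T=M\cup\bigcup_{F\in\cF}v_F*\partial F,\qquad \hF=F\cup\{v_F\}.
\]
The complex $T$ is homeomorphic to the order complex in Definition~\ref{def:qs}, so it is a homology sphere over $\FF_2$. Let $V$ be its vertex set. The lattice condition gives two properties:
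\begin{enumerate}
\item[(P1)] The subcomplex of $T$ induced on $\hF$ is the cone $v_F*\partial F$.
\item[(P2)] If $F\ne G$, then $\hF\cap\hG$ is a face of $T$.
\end{enumerate}
Indeed, a simplex whose vertices lie below $F$ is itself below $F$, and the common vertices of $F$ and $G$ are those of the simplex $F\wedge G$.

\begin{lemma}\label{lem:h}
For $k\le d/2$, there is an equality $h_k(\Sigma)=h_k(T)-\sum_{F\in\cF}h_{k-1}(\partial F)$.
\end{lemma}
\begin{proof}
The definition and the symmetry of the toric $h$-polynomial \cite[\S2]{St87} give
\[
h(\Sigma,t)=\sum_{G\in\Sigma}t^{\rk G}g(G,1/t)(1-t)^{d-\rk G}.
\]
Here $g(G,t)=1$ when $G$ is a simplex, and $\deg g(F,t)<d/2$ when $F$ is a facet. Thus the elements of $\cF$ contribute only in degrees above $d/2$. The simplices contribute
\[
\sum_{\sigma\in M}t^{|\sigma|}(1-t)^{d-|\sigma|}=h(T,t)-t\sum_{F\in\cF}h(\partial F,t).\qedhere
\]
\end{proof}

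\begin{defn}\label{def:config}
Let $K$ be a field of characteristic two. A \defi{configuration} assigns a vector $p_v=(a_{0v},a_{1v},\dots,a_{dv})\in K^{d+1}$ to each $v\in V$. A bar denotes omission of the zeroth coordinate. The configuration is \defi{admissible} if
\begin{enumerate}
\item for each face $\tau$ of $T$, the vectors $\bar p_v$ with $v\in\tau$ are linearly independent, and
\item for each $F\in\cF$, the coordinates of the $\bar p_v$ with $v\in F$ are algebraically independent over $\FF_2$.
\end{enumerate}
\end{defn}

Given an admissible configuration, set $S=K[x_v\mid v\in V]$, write $x_F=x_{v_F}$ and $x_\tau=\prod_{v\in\tau}x_v$ for $\tau\in T$, and define
\[
\ell=\sum_v a_{0v}x_v,\qquad \theta_i=\sum_v a_{iv}x_v\ \ (1\le i\le d),\qquad A=K[T]/(\theta),\qquad I=\sum_{F\in\cF}x_FA.
\]
We use some standard facts about face rings; see \cite{St96} and \cite[\S2]{KX}. The algebra $A$ is Gorenstein with Hilbert function $h(T)$. It has a degree map $\int\colon A^d\to K$ with $\int x_\tau=1/\det(\bar p_v)_{v\in\tau}$ for each facet $\tau$ of $T$. For any face $\tau$, the quotient $A_\tau=K[\st\tau]/(\theta)$ of $A$ is an Artinian reduction of $K[\lk\tau]$. It is spanned by squarefree monomials of $\lk\tau$, its socle has degree $d-|\tau|$, and $(f,f')\mapsto\int x_\tau ff'$ is a perfect pairing on it. In particular,
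\begin{equation}\label{eq:ann}
x_\tau f=0\text{ in }A\quad\Longleftrightarrow\quad f=0\text{ in }A_\tau.
\end{equation}
For $\sigma\in\partial F$, we abbreviate $A_{\sigma\cup\{v_F\}}$ to $A_{\sigma,F}$, and we write $A_F=A_{\varnothing,F}$. Note that $x_G=0$ in $A_{\sigma,F}$ when $G\ne F$.

The next theorem collects the results that we need from the simplicial case. Part (1) is a consequence of the hard Lefschetz theorem of \cite{PP}; see also \cite[Theorem 1.2]{KX}. Part (2) is \cite[Theorem 4.1]{KX}.

\begin{theorem}[Papadakis--Petrotou, Karu--Xiao]\label{thm:PP}
Let $\kk$ be a field of characteristic two.
\begin{enumerate}
\item If $\Lambda$ is a simplicial homology $(n-1)$-sphere over $\FF_2$, then the quotient of $\kk[\Lambda]$ by $n+1$ linear forms whose coefficients are algebraically independent over $\FF_2$ vanishes in degrees above $n/2$.
\item Let the $a_{iv}$ be indeterminates over $\kk$. For $v_1,\dots,v_d\in V$ and a monomial $y$ of degree $d$,
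\[
\frac{\partial}{\partial a_{1v_1}}\cdots\frac{\partial}{\partial a_{dv_d}}\int y=\left(\int\sqrt{x_{v_1}\cdots x_{v_d}\,y}\right)^2,
\]
where the right side is zero if the monomial is not a square.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:local}
If $\sigma\in\partial F$ and $2i\le d-|\sigma|$, then $x_F\colon A_{\sigma,F}^{i-1}\to A_{\sigma,F}^{i}$ is injective.
\end{lemma}
\begin{proof}
We may assume that $i\ge1$. Let $n=d-|\sigma|-1$ be the socle degree of $A_{\sigma,F}$. After eliminating the variables of $\sigma$, the algebra $A_{\sigma,F}/(x_F)$ becomes the face ring of $\lk_{\partial F}\sigma$ modulo $n+1$ linear forms. Their coefficients are the entries of a Schur complement of a generic matrix, so they are algebraically independent. By Theorem~\ref{thm:PP}(1), multiplication by $x_F$ is onto in each degree at least $(n+1)/2$. This includes degree $n-i+1$, and that map is dual to the one in the statement.
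\end{proof}

\begin{prop}\label{prop:reduction}
For $k\le d/2$, the space $(A/I)^k$ has dimension $h_k(\Sigma)$. If $\ell\colon(A/I)^{i-1}\to(A/I)^i$ is injective for $1\le i\le k$, then $g_0(\Sigma),\dots,g_k(\Sigma)$ form an M-sequence.
\end{prop}
\begin{proof}
The map $\bigoplus_F A_F^{k-1}\to I^k$ given by $(\alpha_F)\mapsto\sum x_F\alpha_F$ is onto. It is injective, by restriction to each $A_F$ and Lemma~\ref{lem:local}. The first claim now follows from Lemma~\ref{lem:h}. Under the injectivity hypothesis, $A/(I+\ell A)$ has dimension $g_i(\Sigma)$ in each degree $i\le k$.
\end{proof}

Our configurations will all arise as follows. Let $\kk$ be an infinite field of characteristic two, choose subspaces $U_v\subseteq\kk^{d+1}$, and let $(p_v)$ be the generic point of $\prod_vU_v$, with $K$ the function field. Each $\xi\in U_v$ gives a $\kk$-derivation $\partial_v^\xi$ of $K$, which moves $p_v$ in the direction $\xi$. When $\kk=\overline{\FF}_2$ and every $U_v$ is $\kk^{d+1}$, we call this the \defi{generic configuration}. It is admissible.

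\begin{lemma}\label{lem:derivative}
Suppose that the generic point of $\prod_vU_v$ is admissible. Let $v_0,\dots,v_d\in V$ and $\xi_s\in U_{v_s}$. Let $y,\mu$ be monomials with $x_{v_0}\cdots x_{v_d}\,y=\mu^2$, and let $f\in S$ be homogeneous with $\deg(yf^2)=d-1$. Then
\[
\partial_{v_0}^{\xi_0}\cdots\partial_{v_d}^{\xi_d}\int\ell yf^2=\det(\xi_0,\dots,\xi_d)\left(\int\mu f\right)^2.
\]
\end{lemma}
\begin{proof}
Squaring is additive and derivations are linear over squares, so we may assume that $f$ is a monomial.

First let all the $a_{iv}$ be indeterminates. For $\eta_1,\dots,\eta_d\in\kk^d$, vertices $w_1,\dots,w_d$, and a monomial $z$ of degree $d$, we claim that
\begin{equation}\label{eq:multilinear}
\partial_{w_1}^{\eta_1}\cdots\partial_{w_d}^{\eta_d}\int z=\det(\eta_1,\dots,\eta_d)\left(\int\sqrt{x_{w_1}\cdots x_{w_d}\,z}\right)^2.
\end{equation}
Applying $g\in\mathrm{GL}_d(\kk)$ to every $\bar p_v$ multiplies $\int$ by $\det(g)^{-1}$. Hence Theorem~\ref{thm:PP}(2) gives \eqref{eq:multilinear} when the $\eta_i$ form a basis. Both sides are multilinear in the $\eta_i$ and $\kk$ is infinite, so the claim follows.

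Now apply the Leibniz rule to $\int\ell yf^2=\sum_va_{0v}\int x_vyf^2$. The terms in which all $d+1$ derivatives fall on the integral vanish, because the right side of \eqref{eq:multilinear} has zero derivative. The other terms sum to
\[
\sum_{s=0}^d\xi_{s,0}\det(\bar\xi_r)_{r\ne s}\left(\int\mu f\right)^2,
\]
which is the desired expression by Laplace expansion.

It remains to restrict to $\prod_vU_v$. Given a nonsquarefree monomial supported on a facet $\tau$, the relations $\theta=0$ express a repeated variable in terms of variables outside $\tau$. Iterating shows that the integral of a monomial is a polynomial in the $a_{iv}$ and the inverses of the facet determinants. This expression is valid for every admissible configuration. The identity can therefore be restricted, and restriction commutes with the $\partial_{v_s}^{\xi_s}$ because they are tangent to $\prod_vU_v$.
\end{proof}

\section{Low degrees via Frobenius locality}\label{sec:low}

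In this section, we use the generic configuration and prove Theorem~\ref{thm:A}. We first show that a class in the kernel of $\ell$ on $A/I$ vanishes near every simplex of about half the dimension. We then descend to the empty simplex. Set $t=\lceil(d+1)/2\rceil$.

\begin{prop}\label{prop:frobenius}
Let $4k\le d+2$, and let $u\in A^{k-1}$ satisfy $\ell u\in I$. Then $x_\rho u\in x_\rho I$ for every $\rho\in M$ with $|\rho|=t$.
\end{prop}
\begin{proof}
Since $\ell u^2\in I$, we can write
\begin{equation}\label{eq:beta}
\ell u^2=\sum_{F\in\cF}x_F\beta_F,\qquad\beta_F\in A_F^{2k-2}.
\end{equation}
Let $K^2\subseteq K$ be the subfield of squares, and let $K_F=\kk(a_{iv}\mid 0\le i\le d,\ v\in\hF)$. We first claim that for every monomial $y$ and every $f\in S$ of the appropriate degrees,
\begin{equation}\label{eq:locality}
\int x_F\beta_F\,yf^2\ \in\ K^2K_F.
\end{equation}
The algebra $A_F$, the image of $\ell$ in it, and the functional $\int x_F(-)$ on it are all defined over $K_F$. Since $2(2k-1)\le d$, Lemma~\ref{lem:local} provides a left inverse $s_F$ of $x_F\colon A_F^{2k-2}\to A_F^{2k-1}$ that is defined over $K_F$. Write $u=\sum_b\lambda_bx^b$. Restricting \eqref{eq:beta} to $A_F$ gives
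\[
\beta_F=s_F(\ell u^2)=\sum_b\lambda_b^2\,s_F(\ell x^{2b}),
\]
and \eqref{eq:locality} follows.

Let $\varepsilon=2t-d-1\in\{0,1\}$ and fix $w\in\rho$. Choose $v_0,\dots,v_d$ so that $x_{v_0}\cdots x_{v_d}\,x_w^\varepsilon=x_\rho^2$, and let $D=\prod_{i=0}^d\partial/\partial a_{iv_i}$. Every vertex of $\rho$ occurs among the $v_i$, so $D$ annihilates $K^2K_F$ unless $\rho\subseteq F$. Let $f$ have degree $d-k+1-t$. By Lemma~\ref{lem:derivative}, \eqref{eq:beta}, and \eqref{eq:locality},
\[
\left(\int x_\rho uf\right)^2=D\int\ell x_w^\varepsilon(uf)^2=\sum_{F\supseteq\rho}D\int x_F\beta_Fx_w^\varepsilon f^2.
\]
Choose a $K^2$-linear retraction $\pi\colon K\to K^2$, and for $F\supseteq\rho$ define
\[
\omega_F(f)=\left(\pi D\int x_F\beta_Fx_w^\varepsilon f^2\right)^{1/2}.
\]This is a $K$-linear function of $f$ that factors through $A_F$. Applying $\pi$ and taking square roots gives
\begin{equation}\label{eq:split}
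\int x_\rho uf=\sum_{F\supseteq\rho}\omega_F(f).
\end{equation}

We next show that $\omega_F$ factors through $A_{\rho,F}$. By (P1), it suffices to show that $\omega_F(z)=0$ for each monomial $z$ whose support $Z\subseteq\hF$ satisfies $Z\cup\rho\notin T$. If $G\ne F$ contains $\rho$, then $Z\not\subseteq\hG$ by (P2), and so $\omega_G(z)=0$. Thus \eqref{eq:split} gives $\omega_F(z)=\int x_\rho uz=0$.

By duality in $A_{\rho,F}$, there is a class $\gamma_F$ of degree $k-2$ with $\omega_F(f)=\int x_\rho x_F\gamma_Ff$. Now \eqref{eq:split} and duality in $A$ give $x_\rho u=x_\rho\sum_{F\supseteq\rho}x_F\gamma_F$.
\end{proof}

The descent is a local-to-global argument of the kind organized by the partition complex of Adiprasito and Yashfe \cite{AY}. We give a direct proof.

\begin{lemma}\label{lem:glue}
Let $\sigma\in M$ and $u\in A^i$, where $2i+2\le d-|\sigma|$. If $x_\sigma x_wu\in x_\sigma x_wI$ for every vertex $w$ of $\lk_M\sigma$, then $x_\sigma u\in x_\sigma I$.
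\end{lemma}
\begin{proof}
For each such $w$, write $x_\sigma x_wu=x_\sigma x_w\sum_Fx_F\gamma_{F,w}$ with $\deg\gamma_{F,w}=i-1$. Fix $F\supseteq\sigma$, and let $\Lambda=\lk_{\partial F}\sigma$. For each vertex $w$ of $\Lambda$, \eqref{eq:ann} implies that $u=x_F\gamma_{F,w}$ in $A_{\sigma\cup\{w\},F}$. Hence Lemma~\ref{lem:local} shows that for each edge $\{w,w'\}$ of $\Lambda$,
\begin{equation}\label{eq:compatible}
\gamma_{F,w}=\gamma_{F,w'}\quad\text{in }A_{\sigma\cup\{w,w'\},F}.
\end{equation}

Write $A_{\sigma,F}=K[\Lambda]/(\theta')$ for a linear system of parameters $\theta'$. Define a functional on $K[\Lambda]$ in degree $d-|\sigma|-i\ge2$ by sending a monomial $z$ to $\int x_\sigma x_F\gamma_{F,w}z$, where $x_w$ is any variable dividing $z$. By \eqref{eq:compatible}, the choice of $w$ does not matter. The functional vanishes on $\theta'_rx_wz'$ for every monomial $z'$, because the same $w$ can be used for all terms. It therefore descends to $A_{\sigma,F}$. By duality, there is a class $\gamma_F$ of degree $i-1$ such that
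\[
x_\sigma x_wx_F\gamma_F=x_\sigma x_wx_F\gamma_{F,w}
\]
for every vertex $w$ of $\Lambda$. For the other vertices of $\lk_M\sigma$, both sides vanish.

Set $u'=u-\sum_{F\supseteq\sigma}x_F\gamma_F$. Then $x_\sigma x_wu'=0$ for every vertex $w$ of $\lk_M\sigma$. In degree $d-|\sigma|-i\ge2$, the algebra $A_\sigma$ is spanned by squarefree monomials of $\lk_T\sigma$. Each is divisible by such an $x_w$, since no two of the vertices $v_F$ are adjacent. By duality in $A_\sigma$, we conclude that $x_\sigma u'=0$.
\end{proof}

These two steps combine to give the first main result.

\begin{thmA}
If $\Sigma$ is a quasi-simplicial $(d-1)$-sphere and $4k\le d+1$, then the toric $g$-numbers $g_0(\Sigma),\dots,g_k(\Sigma)$ form an M-sequence.
\end{thmA}
\begin{proof}
The hypothesis passes to smaller values of $k$. By Proposition~\ref{prop:reduction}, it suffices to show that if $u\in A^{k-1}$ and $\ell u\in I$, then $u\in I$. Proposition~\ref{prop:frobenius} gives $x_\sigma u\in x_\sigma I$ for all $\sigma\in M$ with $|\sigma|=t$. If $|\sigma|<t$, then
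\[
2(k-1)+2\le\lfloor(d+1)/2\rfloor=d-t+1\le d-|\sigma|.
\]
Thus Lemma~\ref{lem:glue} applies by descending induction on $|\sigma|$. The case $\sigma=\varnothing$ says that $u\in I$.
\end{proof}

\section{Separating the facets by regularity}\label{sec:sep}

Above degree $(d+2)/4$, the classes $\beta_F$ in \eqref{eq:beta} need not be unique, so the argument of Section~\ref{sec:low} breaks down. This section gives a different test for membership in $I$, valid for every admissible configuration. Set
\[
\fp_F=(x_v\mid v\notin\hF)\subseteq S,\qquad\fb=\bigcap_{F\in\cF}\fp_F.
\]
For a nonempty subset $Z\subseteq V$, let $c(Z)$ be the number of $F\in\cF$ with $Z\subseteq\hF$. The \defi{support} of a point of $\overline K{}^V$ is its set of nonzero coordinates.

We will use the following theorem of Caviglia \cite{Ca} and Eisenbud--Huneke--Ulrich \cite{EHU}. If $N$ and $N'$ are finitely generated graded $S$-modules with $\dim\Tor_1^S(N,N')\le1$, then
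\begin{equation}\label{eq:reg}
\reg(N\otimes_SN')\le\reg N+\reg N'.
\end{equation}

\begin{prop}\label{prop:separation}
Let $\fa\subseteq\fb$ be a homogeneous ideal with $\reg(S/\fa)<j$. Suppose that $\fa$ and $\fb$ agree locally at each nonzero point whose support $Z$ satisfies $c(Z)\le1$. If $u\in A^{d-j}$ and $\int uf=0$ for all $f\in\fa_j$, then $u\in I$.
\end{prop}
\begin{proof}
Consider the natural map
\begin{equation}\label{eq:restriction}
S/(\fa+(\theta))\longrightarrow\bigoplus_{F\in\cF}S/(\fp_F+(\theta)).
\end{equation}
A nonzero point at which $\theta$ vanishes is a linear relation among the $\bar p_v$. Its support $Z$ is therefore not a face of $T$, and (P2) gives $c(Z)\le1$. Near this point, $\fa$ is either the unit ideal or equal to $\fp_F$ for the unique $F$ with $Z\subseteq\hF$. Moreover, $\theta$ is a regular sequence on $S/\fp_F$, because $\hF$ contains a facet of $T$. Hence both $\Tor_1^S(S/\fa,S/(\theta))$ and the kernel of \eqref{eq:restriction} have finite length. By \eqref{eq:reg}, the source of \eqref{eq:restriction} has regularity less than $j$. Its submodules of finite length thus vanish in degree $j$, and \eqref{eq:restriction} is injective in that degree.

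It follows that $\int u(-)=\sum_F\omega_F$ on $S_j$, where each functional $\omega_F$ vanishes on $\fp_F+(\theta)$. Let $z$ be a monomial whose support lies in $\hF$ and is not a face of $T$. By (P2), $z\in\fp_G$ for every $G\ne F$, so $\omega_F(z)=\int uz=0$. By (P1), $\omega_F$ factors through $A_F$, and therefore equals $\int x_F\gamma_F(-)$ for some $\gamma_F$. Duality in $A$ gives $u=\sum_Fx_F\gamma_F$.
\end{proof}

\begin{thmB}
Let $\Sigma$ be a quasi-simplicial $(d-1)$-sphere in which each vertex lies in at most $m$ nonsimplex facets. If $2k\le d-m$, then $g_0(\Sigma),\dots,g_k(\Sigma)$ form an M-sequence.
\end{thmB}
\begin{proof}
The ideal $\fb$ is the Stanley--Reisner ideal of the union of the full simplices on the sets $\hF$. By the nerve theorem, each induced subcomplex of this union is homotopy equivalent to a complex of dimension less than $m$. Hochster's formula gives $\reg(S/\fb)\le m$. In particular, $\fb$ is generated in degrees at most $m+1\le d-2k+1$.

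Use the generic configuration, and let $u\in A^{k-1}$ satisfy $\ell u\in I$. Every monomial $\mu\in\fb$ of degree $j=d-k+1$ factors as $\mu=yz$, where $y\in\fb$ has degree $d-2k+1$ and $z$ has degree $k$. Since $x_Fy=0$ in $A$ for every $F$, we have $\int\ell yu^2=0$. Apply Lemma~\ref{lem:derivative} with $x_{v_0}\cdots x_{v_d}=yz^2$ and the standard basis of $\kk^{d+1}$. This gives $\int\mu u=0$. Proposition~\ref{prop:separation} with $\fa=\fb$ shows that $u\in I$. The same holds for smaller $k$, so Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\section{A facetwise linear Lefschetz element}\label{sec:linear}

Near the middle degree, the monomial $y$ in the preceding proof is too short to annihilate $I$. We now arrange that $\ell$ itself annihilates $I$. This is the analogue of choosing a $\QQ$-Cartier divisor on a nonsimplicial toric variety. Throughout this section, assume the hypotheses of Theorem~\ref{thm:C}, and set $m=\lfloor(d+3)/4\rfloor$. Then $c(Z)\le m$ for all nonempty $Z\subseteq V$, and
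\begin{equation}\label{eq:m}
2m\le\lceil d/2\rceil+1.
\end{equation}

\begin{defn}\label{def:flat}
Let $\kk=\FF_2(b_{F,i}\mid F\in\cF,\ 1\le i\le d)$ be a field of rational functions. For $\xi\in\kk^{d+1}$, define
\[
f_F(\bar\xi)=\sum_{i=1}^db_{F,i}\xi_i,\qquad\varphi_F(\xi)=\xi_0+f_F(\bar\xi),\qquad U_v=\bigcap_{F:\,v\in\hF}\ker\varphi_F.
\]
The \defi{flat configuration} is the generic point of $\prod_vU_v$.
\end{defn}

Any $d+1$ or fewer of the $\varphi_F$ are linearly independent, and each annihilator $U_v^\perp$ is spanned by at most $m$ of them. Since $2m\le d+1$, a form in $U_v^\perp\cap U_w^\perp$ has the same expansion in the two spanning sets. Hence $\bigcap_{v\in Z}U_v^\perp$ is spanned by the $\varphi_F$ with $Z\subseteq\hF$, and so
\begin{equation}\label{eq:span}
\dim\sum_{v\in Z}U_v=d+1-c(Z)\qquad(Z\ne\varnothing).
\end{equation}
We will combine this with Rado's theorem \cite{Ra}: a finite list of subspaces has linearly independent representatives if and only if, for each $r$, any $r$ members of the list span a space of dimension at least $r$.

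\begin{lemma}\label{lem:flat}
The flat configuration is admissible, and $\ell=0$ in $A_F$ for each $F\in\cF$.
\end{lemma}
\begin{proof}
Let $Z$ be a nonempty face of $T$. The projection $\xi\mapsto\bar\xi$ is injective on each $\ker\varphi_F$. By \eqref{eq:span}, the projection of $\sum_{v\in Z}U_v$ has dimension $d$ if $c(Z)\le1$, and dimension $d+1-c(Z)$ otherwise. In the second case $Z\in M$, so transversality shows that the dimension is always at least $|Z|$. Rado's theorem now gives condition (1) of Definition~\ref{def:config}.

For condition (2), fix $F$ and arbitrary vectors $q_v\in K^d$ for $v\in F$. By the Jacobian criterion over the perfect field $\FF_2$, it suffices to find a derivation $\delta$ of $K$ with $\delta\bar p_v=q_v$ for all $v\in F$. The equations $\varphi_G(p_v)=0$ define a vector bundle over an open subset of the space of coefficients $b_{G,i}$. This bundle is smooth with function field $K$. Thus derivations of $K$ correspond to solutions of
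\[
(\delta f_G)(\bar p_v)+\varphi_G(\delta p_v)=0\qquad(v\in\hG).
\]
Set $\delta f_F=0$, and $\delta p_v=(f_F(q_v),q_v)$ for $v\in F$. For $G\ne F$, the vectors $\bar p_v$ with $v\in F\cap G$ are independent, by (P2) and condition (1). Hence $\delta f_G$ can be chosen to solve the equations at these vertices. For each $v\in V\setminus F$, the equations can then be solved for $\delta p_v$, because the forms $\varphi_G$ with $v\in\hG$ are independent. This proves (2).

Finally, the coefficient of $x_v$ in $\ell+\sum_ib_{F,i}\theta_i$ is $\varphi_F(p_v)$, which vanishes for $v\in\hF$. Thus $\ell=0$ in $A_F$.
\end{proof}

The flat configuration has fewer derivations than the generic one, so Lemma~\ref{lem:derivative} detects fewer monomials. We will use the following ones.

\begin{defn}\label{def:a}
Let $\fa\subseteq S$ be the ideal generated by the monomials $x^a$ of degree $2m$ such that
\[
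\sum_{v\notin Z}a_v\ge c(Z)\qquad\text{for every nonempty }Z\subseteq V.
\]
\end{defn}

\begin{lemma}\label{lem:polymatroid}
The ideal $\fa$ satisfies $\fa\subseteq\fb$ and $\reg(S/\fa)=2m-1$. It agrees locally with $\fb$ at each nonzero point whose support $Z$ satisfies $c(Z)\le1$.
\end{lemma}
\begin{proof}
Taking $Z=\hF$ in Definition~\ref{def:a} gives $\fa\subseteq\fp_F$, so $\fa\subseteq\fb$.

Define $r(\varnothing)=0$ and $r(Z)=2m-c(Z)$ for $Z\ne\varnothing$. This function is monotone, and we claim that it is submodular. If $Z\cap Z'\ne\varnothing$, then considering each $F$ separately gives
\[
c(Z)+c(Z')\le c(Z\cup Z')+c(Z\cap Z').
\]
If $Z$ and $Z'$ are nonempty and disjoint, then $r(Z)+r(Z')\ge2m\ge r(Z\cup Z')$. This proves the claim. Since $T$ is not a cone, (P1) gives $c(V)=0$, and so $r(V)=2m$. The exponents in Definition~\ref{def:a} are therefore the bases of the discrete polymatroid with rank function $r$ \cite{HH}. An ideal generated by the bases of a discrete polymatroid has a linear resolution \cite[\S5]{CH}. Hence $\reg(S/\fa)=2m-1$.

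By the greedy algorithm, for any $Z\subseteq Z'$ there is a base whose coordinates sum to $r(Z)$ on $Z$ and to $r(Z')$ on $Z'$. If $c(Z)=0$, then some generator of $\fa$ is supported in $Z$, so both ideals are locally the unit ideal. Suppose that $c(Z)=1$, with $Z\subseteq\hF$. For every $w\notin\hF$, we have $r(Z)=2m-1$ and $r(Z\cup\{w\})=2m$. Thus $\fa$ contains the product of $x_w$ and a monomial supported in $Z$. Both ideals are then locally equal to $\fp_F$.
\end{proof}

We can now treat all degrees up to the middle.

\begin{thmC}
Let $\Sigma$ be a quasi-simplicial $(d-1)$-sphere whose nonsimplex facets are transversal. If each vertex lies in at most $(d+3)/4$ of them, then the toric $g$-vector of $\Sigma$ is an M-sequence. In particular, the toric $h$-vector of $\Sigma$ is unimodal.
\end{thmC}
\begin{proof}
Use the flat configuration. Let $1\le k\le d/2$, and let $u\in A^{k-1}$ satisfy $\ell u=\sum_Fx_F\alpha_F$. By Lemma~\ref{lem:flat}, restriction to $A_F$ gives $x_F\alpha_F=0$ there. Lemma~\ref{lem:local} shows that $\alpha_F=0$ in $A_F$. Hence $\ell u=0$ in $A$, by \eqref{eq:ann}.

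Let $\mu\in\fa$ be a monomial of degree $j=d-k+1$, and let $x^a$ be a generator from Definition~\ref{def:a} that divides it. Factor $\mu=yz$ with $\deg z=k$, and write $yz^2=x_{v_0}\cdots x_{v_d}$. Since $x^a$ divides $yz^2$, each nonempty $Z\subseteq V$ satisfies
\[
\#\{s\mid v_s\in Z\}\le d+1-\sum_{v\notin Z}a_v\le d+1-c(Z).
\]
By \eqref{eq:span} and Rado's theorem, there is a basis $\xi_0,\dots,\xi_d$ of $\kk^{d+1}$ with $\xi_s\in U_{v_s}$. Applying Lemma~\ref{lem:derivative} to the equation $\int\ell yu^2=0$ gives $\int\mu u=0$.

By \eqref{eq:m}, we have $j\ge2m$. Thus Lemma~\ref{lem:polymatroid} and Proposition~\ref{prop:separation} show that $u\in I$. So $\ell$ is injective on $A/I$ in all the required degrees, and Proposition~\ref{prop:reduction} shows that the toric $g$-vector is an M-sequence. Unimodality follows from the symmetry of the toric $h$-vector.
\end{proof}

\begin{thebibliography}{BBFK02}

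\bibitem[Adi18]{Ad}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[APP21]{APP}
K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem[AY21]{AY}
K.~Adiprasito and G.~Yashfe, \emph{The partition complex: an invitation to combinatorial commutative algebra}, Surveys in Combinatorics 2021, Cambridge Univ. Press, 2021.

\bibitem[BBFK02]{BBFK}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem[Cav07]{Ca}
G.~Caviglia, \emph{Bounds on the Castelnuovo--Mumford regularity of tensor products}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1949--1957.

\bibitem[CH03]{CH}
A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

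\bibitem[EHU06]{EHU}
D.~Eisenbud, C.~Huneke, and B.~Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605.

\bibitem[HH02]{HH}
J.~Herzog and T.~Hibi, \emph{Discrete polymatroids}, J. Algebraic Combin. \textbf{16} (2002), 239--268.

\bibitem[HM26]{HM}
T.~Hibi and S.~Miyashita, \emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

\bibitem[Kar04]{Ka}
K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. \textbf{157} (2004), 419--447.

\bibitem[KX22]{KX}
K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, arXiv:2204.07758.

\bibitem[LS]{LS}
M.~Larson and A.~Stapledon, \emph{Lefschetz properties of local face modules}, preprint.

\bibitem[PP20]{PP}
S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

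\bibitem[Rad42]{Ra}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem[Sta80]{St80}
R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem[Sta87]{St87}
R.~P. Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. \textbf{11} (1987), 187--213.

\bibitem[Sta96]{St96}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem[Tim00]{Ti}
V.~Timorin, \emph{On polytopes simple in edges}, arXiv:math/0010213.

\end{thebibliography}

\end{document}
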